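\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\def\d{{\rm d}}
\def\e{{\rm e}}
\def\ii{{\rm i}}
\def\Id{{\rm Id}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\def\op{\operatorname{op}}
\def\sgn{\operatorname{sgn}}
\def\eps{\varepsilon}
\def\C{{\mathbb C}}
\def\N{{\mathbb N}}
\def\R{{\mathbb R}}
\def\E{{\mathbb E}}
\def\Pr{{\mathbb P}}
\def\Rdd{{{\mathbb R}^{2d}}}
\def\A{{\mathcal A}}
\def\V{{\mathcal V}}
\def\Hu{{\mathcal H}}
\def\tree{{\mathfrak t}}
\def\one{{\mathbf 1}}

\title[Exact Quantum Expectations from Classical Trajectories]{Exact Quantum Expectations from Classical Trajectories with Dimension-Free Variance}
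\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that time-evolved quantum expectations are exact averages over classical trajectories, without a sign problem and without a curse of dimensionality. The initial points are drawn from spectrograms with a random Hermite window, and each trajectory carries a weight computed from a small, randomly kicked classical system. The result holds for analytic subquadratic few-body potentials with summable couplings, analytic few-body observables, arbitrary initial states, and times up to a constant multiple of $\log(1/\eps)$, where $\eps$ is the semiclassical parameter. The estimator has no bias. For bounded observables its variance is bounded independently of the dimension, of $\eps$, and of the state. Given spectrogram samples, it yields a polynomial time algorithm for any prescribed accuracy.
\end{abstract}

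\maketitle

\section{Introduction}

Nuclear quantum motion in a molecule or a crystal is governed by the Schr\"odinger equation
\[
\ii\eps\partial_t\psi(t)=\left(-\tfrac{\eps^2}{2}\Delta+V\right)\psi(t),\qquad \psi(0)=\psi\in L^2(\R^d).
\]
The dimension $d$ is far too large for a grid. The parameter $\eps$ is small, but it is fixed by the masses and cannot be decreased to gain accuracy. One therefore wants a method for the expectation values $\langle\psi(T),\op(a)\psi(T)\rangle$ of Weyl quantized observables that converges at fixed $\eps$ and remains affordable as $d$ grows.

Phase space methods average $a\circ\Phi_T$, where $\Phi_t$ is the classical flow, over randomly drawn initial points. With the Husimi function $\Hu_\psi$ as the sampling density, the error is $O(\eps)$. Keller, Lasser, and Ohsawa \cite{KLO} found that a difference of two probability densities, the Husimi function and a mean of first order Hermite spectrograms, reduces it to $O(\eps^2)$. The two coefficients are $1+d/2$ and $d/2$. Keller \cite{K19} extended the spectrogram expansion to all orders, and Gaim and Lasser \cite{GL14} constructed higher order corrections of the dynamics; see \cite{LL20} for a survey. These expansions are asymptotic. Even for analytic data, optimal truncation leaves a remainder that is exponentially small but not zero, with constants depending on $d$ \cite{BR02,HJ00}. Sampling the Herman--Kluk propagator has an $O(\eps)$ bias, and its variance can grow exponentially with $d$ \cite{XZ21,KLV24}. Exact stochastic representations exist as well \cite{DG80,SX19}. There, the difficulty is the \emph{dynamical sign problem}: the samples carry large weights that mostly cancel, and the variance grows rapidly; see \cite{SX19,CLY20}.

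Our aim is to remove the bias and the sign problem together, uniformly in $d$. Let $V$ be a sum of analytic few-body terms with bounded interaction strength per coordinate, and let $a$ be an analytic function of a few coordinates (Definition~\ref{def:adm}). We construct a random window $\phi$, which is a combination of at most two Hermite functions, and a random function $\widetilde G$ on phase space such that
\begin{equation}\label{eq:intro}
\langle\psi(T),\op(a)\psi(T)\rangle=\int_\Rdd (a\circ\Phi_T)(z)\,\Hu_\psi(z)\,\d z+\E\int_\Rdd \widetilde G(z)\,S^\phi_\psi(z)\,\d z
\end{equation}
holds \emph{exactly}, for all normalized $\psi$. Here $S_\psi^\phi$ is the spectrogram of $\psi$ with window $\phi$, a probability density. The weight satisfies
\[
\E\sup_z|\widetilde G(z)|^2\le C\eps\,\e^{108\lambda T}\qquad\text{whenever}\qquad \eps\le\eps_0\,\e^{-360\lambda T},
\]
and none of the constants $C,\eps_0,\lambda$ depends on $d$. So up to a time of the order of the Ehrenfest time, $O(\delta^{-2})$ samples give the expectation of a bounded observable with error $\delta$, however small $\delta$ and however large $d$ may be. Two-time correlation functions are covered too. Including the time discretization, the cost is polynomial in $d$, $1/\eps$, and $1/\delta$.

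We are not aware of an earlier unbiased estimator for the Schr\"odinger equation with these uniformity properties. The closest results concern systems with bounded interactions. Wild and Alhambra \cite{WA23} simulate spin systems at fixed times by a cluster expansion, and Zhao, Marvian, and Tong \cite{ZMT26} sample the dynamics of weakly interacting lattice fermions with a variance independent of the system size. Both start from a convergent perturbation series, whereas the semiclassical series diverges in general. For bosonic circuits with few or weak nonlinear gates, Guseynov, Holmes, and Angrisani \cite{GHA26} prove guarantees for the propagation of coherent state superpositions.

The proof has three ingredients. First, we give every term of the potential its own replica of the quantum fluctuations and decouple the replicas with the forest formula of Brydges, Kennedy, Abdesselam, and Rivasseau \cite{BK87,AR95}. The interpolated dynamics is still unitary, so everything that is not connected to the observable cancels exactly. Second, we solve the connected part by coherent states that follow \emph{nonlinear} classical equations and are interrupted by random kicks. This resums the large fluctuations responsible for the divergence. Third, analyticity allows us to make the kicks so small that the sum over trees converges.

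Several of these ideas have predecessors. The use of replicas with the forest formula follows the loop vertex expansion \cite{R07}, and random trees are sampled for fermionic partition functions in \cite{Ch25}. Duhamel's formula along classical wave packet trajectories appears in \cite{KKI14}, forward-backward trajectories in \cite{MT98}, and quantum corrections by random jumps in \cite{P10}. Our constants are far from optimal, and we make no claim about the efficiency of the estimator at realistic values of $\eps$.

\subsection{Outline}
In \S\ref{sec:prelim} we fix the setting and prove a sampling formula for analytic functions. \S\ref{sec:new} defines the random weight and states the main result, Theorem~\ref{thm:main}. The weight is estimated in \S\ref{sec:size}, and exactness is proved in \S\ref{sec:exact}. In \S\ref{sec:dyn} we deduce \eqref{eq:intro} and the cost bound, while \S\ref{sec:ex} gives examples. Appendix~\ref{app:sampling} treats the sampling of the spectrograms.

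\section{Phase space preliminaries}\label{sec:prelim}

Inner products are antilinear in the first argument, and $x\cdot y=\sum_ix_iy_i$ is bilinear. For a vector or matrix $x$ we write $|x|$ for the array of absolute values, and inequalities between arrays hold entrywise. The vector $\one_I$ is the indicator of an index set $I$, and $x_I$ is the restriction of $x$ to $I$. The \emph{strip of width} $\rho$ is the set $\{y:\|\Im y\|_\infty\le\rho\}$.

\subsection{Spectrograms}
For $z=(q,p)$ let $T_z\psi=\e^{\ii p\cdot(\bullet-q/2)/\eps}\psi(\bullet-q)$ be the Heisenberg--Weyl operator. We use the unscaled ladder operators and Hermite functions
\[
A=\tfrac1{\sqrt2}(y+\nabla),\quad A^\dagger=\tfrac1{\sqrt2}(y-\nabla),\quad
\Omega=\pi^{-d/4}\e^{-y\cdot y/2},\quad \Omega_k=\tfrac1{\sqrt{k!}}(A^\dagger)^k\Omega
\]
for $k\in\N^d$. With the dilation $\mathcal D_\eps\chi=\eps^{-d/4}\chi(\bullet/\sqrt\eps)$ we put $\varphi_k=\mathcal D_\eps\Omega_k$ and $g_z=T_z\varphi_0$. For normalized $\phi$ and $\psi$ the spectrogram
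\[
S^\phi_\psi(z)=(2\pi\eps)^{-d}\,|\langle T_z\phi,\psi\rangle|^2
\]
is a probability density on $\Rdd$, and $\Hu_\psi=S_\psi^{\varphi_0}$ is the Husimi function.

Given $k,k'\in\N^d$, draw $\theta$ uniformly from $\{\pm1,\pm\ii\}$ and set
\begin{equation}\label{eq:window}
(\phi,\chi)=\begin{cases}\big(\tfrac1{\sqrt2}(\varphi_{k'}+\theta\varphi_k),\,2\bar\theta\big),&k\ne k',\\ (\varphi_k,1),&k=k'.\end{cases}
\end{equation}
Then $\phi$ is normalized, and expanding the square gives
\begin{equation}\label{eq:polar}
(2\pi\eps)^{-d}\langle\psi,T_z\varphi_k\rangle\langle T_z\varphi_{k'},\psi\rangle=\E_\theta\big[\chi\, S^\phi_\psi(z)\big].
\end{equation}

\subsection{Potentials and observables}
We fix $r\ge1$, $M\ge1$, and $\rho>0$, and put $\lambda=2rM^2$.

\begin{definition}\label{def:adm}
A real potential is \emph{admissible} if
\[
V(q)=\tfrac12q\cdot Kq+\sum_{\alpha\in\A}V_\alpha(q_{I_\alpha})
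\]
with a finite set $\A$ and the following properties. The real symmetric matrix $K$ has absolute row sums at most $M$. Each $I_\alpha\subset\{1,\dots,d\}$ has between $1$ and $r$ elements. Each $V_\alpha$ is real on real arguments and holomorphic near the strip of width $\rho$. On that strip its partial derivatives of orders two and three are bounded by $\kappa_\alpha^2$, where $\kappa_\alpha>0$ and
\[
\sum_{\alpha:\,j\in I_\alpha}\kappa_\alpha\le M,\qquad j=1,\dots,d.
\]
A real symbol $a$ is \emph{admissible} if it depends only on the coordinates in a nonempty set $I_0\subset\{1,\dots,2d\}$ of at most $r$ elements, is holomorphic near the strip of width $\rho$, and has first partial derivatives bounded by $1$ there.
\end{definition}

No geometry is imposed on the sets $I_\alpha$. By Cauchy's estimates, $V$ is subquadratic: all derivatives of order two and higher are bounded on $\R^d$. We shall use the standard fact \cite{F79} that a smooth, time-dependent subquadratic potential generates a unitary propagator that is continuous on Schwartz space. The continuity is uniform on bounded time intervals and for bounded families of such potentials.

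\subsection{Fluctuations around a classical trajectory}
To cover splitting methods as well, we consider the Hamiltonian $-c_1(t)\frac{\eps^2}2\Delta+c_2(t)V$ with a piecewise constant \emph{schedule}
\[
c=(c_1,c_2):[0,T]\to\{(1,1),(1,0),(0,1)\}.
\]
The Schr\"odinger equation itself is the case $c\equiv(1,1)$. Let $U(t)$ be the propagator and $\Phi_t$ the flow of $\dot q=c_1p$, $\dot p=-c_2\nabla V(q)$. We extend the schedule to $(T,2T]$ by $c(t)=-c(2T-t)$, so that the second half of the evolution undoes the first.

Fix $z\in\Rdd$ and write $z(t)=(q(t),p(t))=\Phi_t(z)$. We define
\[
Z(t)=\tfrac1{\sqrt2}\,D\Phi_t(z)\begin{bmatrix}\Id\\ \ii\,\Id\end{bmatrix}\in\C^{2d\times d},
\]
and for $v\in\{0\}\cup\A$ we let $Z_v$ consist of the rows of $Z$ with index in $I_v$. Since $D\Phi_t$ is symplectic,
\begin{equation}\label{eq:sympl}
2\Im\big(\bar ZZ^\top\big)=\begin{bmatrix}0&\Id\\-\Id&0\end{bmatrix}.
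\end{equation}
Let $R_\alpha(t,y)$ be the function $\eps^{-1}c_2(t)V_\alpha(q(t)_{I_\alpha}+\sqrt\eps\,y)$ minus its second order Taylor polynomial at $y=0$, and set
\begin{align*}
Q_\alpha(t,x,y)&=R_\alpha(t,x+y)-R_\alpha(t,x)-\nabla R_\alpha(t,x)\cdot y,\\
b(y)&=a(z(T)+\sqrt\eps\,y)-a(z(T)).
\end{align*}
We regard $b$ as a function of the coordinates in $I_0$. The second derivatives of $R_\alpha(t,\cdot)$ are bounded by $\kappa_\alpha^2\min(2,\sqrt\eps\|y\|_1)$ on the strip of width $\rho/\sqrt\eps$. For real $x$ and for $y$ in that strip we thus have
\begin{equation}\label{eq:Rbounds}
\begin{gathered}
\|\nabla R_\alpha(t,x)\|_\infty\le2\kappa_\alpha^2\|x\|_1,\qquad |b(y)|\le\sqrt\eps\,\|y\|_1,\\
|Q_\alpha(t,x,y)|\le\tfrac12\kappa_\alpha^2\sqrt\eps\,(\|x\|_1+\|y\|_1)\,\|y\|_1^2.
\end{gathered}
\end{equation}

The usual passage to the moving frame \cite{CR97} shows that $U(t)T_z\mathcal D_\eps$ equals $T_{z(t)}\mathcal D_\eps\,\mathcal U(t)$ up to a scalar phase, where $\mathcal U(0)=\Id$ and
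\[
\ii\partial_t\,\mathcal U=\Big(H_2(t)+\sum_{\alpha}R_\alpha(t,y_{I_\alpha})\Big)\mathcal U,\qquad
H_2(t)=-\tfrac{c_1}2\Delta+\tfrac{c_2}2\,y\cdot V''(q(t))\,y .
\]
Writing $\op_1$ for the Weyl quantization with $\eps=1$, we obtain
\begin{equation}\label{eq:reduction}
\big\langle T_z\varphi_k,\big(U(T)^\dagger\op(a)U(T)-a(z(T))\big)g_z\big\rangle
=\big\langle\Omega_k,\,\mathcal U(T)^\dagger\op_1(b)\,\mathcal U(T)\Omega\big\rangle.
\end{equation}

\subsection{A sampling formula for analytic functions}
Our kicks come from writing an analytic function as an average of exponentials with small complex frequencies.

\begin{definition}\label{def:mark}
Let $\eta>0$ and $1\le m\le r$. For $i=1,\dots,m$ draw independently a uniform sign $e_i$, a real $\tau_i$ with density $\frac12\e^{-|\tau|}$, and a real $s_i$ with density $1/(\pi\cosh s)$. An $m$-dimensional \emph{mark} is the triple
\[
\zeta=\eta(e+\ii\tau),\qquad Y=\frac{s-\ii\sgn\tau}{\eta},\qquad
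\omega=\prod_{i=1}^m\frac{\e^{-\ii\tau_is_i}\cosh s_i}{\cosh(s_i-\ii\sgn\tau_i)}.
\]
We write $\xi=\|\zeta\|_1/\eta$ and $\upsilon=\eta\|Y\|_1\ge1$.
\end{definition}

Since $|\cosh(s\pm\ii)|\ge\cos(1)\cosh s$, we have $|\omega|\le2^r$. The law of $(\xi,\upsilon)$ does not depend on $\eta$, and there is a constant $C_r\ge1$ with
\begin{equation}\label{eq:Cr}
\E\big[\upsilon^6\e^{\xi/2}\big]\le C_r\qquad\text{for all }m\le r.
\end{equation}

\begin{lemma}\label{lem:mark}
If $F$ is holomorphic near the strip of width $1/\eta$ in $\C^m$ and polynomially bounded on it, then $F(y)=\E\big[\omega F(Y)\e^{\zeta\cdot y}\big]$ for all $y\in\R^m$.
\end{lemma}

\begin{proof}
By scaling we may take $\eta=1$. The function $F_1(y)=F(y)/\prod_i\cosh y_i$ is holomorphic near the strip and decays exponentially on it. Fourier inversion and a shift of the inner contour by $-\ii\sgn\tau$ give
\[
F_1(y)=(2\pi)^{-m}\iint \e^{\ii\tau\cdot(y-s)}\e^{-\|\tau\|_1}F_1(s-\ii\sgn\tau)\,\d s\,\d\tau=\E\big[\omega F(Y)\e^{\ii\tau\cdot y}\big].
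\]
Now multiply by $\prod_i\cosh y_i=\E\,\e^{e\cdot y}$.
\end{proof}

\section{The new representation}\label{sec:new}

\subsection{Random trees}
We first bound the linearized flow independently of $z$. Let
\[
B=\begin{bmatrix}0&\Id\\B_0&0\end{bmatrix},\qquad B_0=|K|+\sum_\alpha\kappa_\alpha^2\,\one_{I_\alpha}\one_{I_\alpha}^\top .
\]
The row and column sums of $B$ are at most $\lambda$. Fix a matrix $P\ge\e^{6TB}$ with row and column sums at most $2\e^{6\lambda T}$, for instance $\e^{6TB}$ itself. Then
\[
|Z(t)|\le Z^*:=P\begin{bmatrix}\Id\\ \Id\end{bmatrix},\qquad 0\le t\le2T .
\]

The vertex set is the disjoint union $\V=\{0\}\sqcup\A\sqcup\{1,\dots,d\}$. Its elements are the \emph{root} $0$, which stands for the observable, the \emph{interactions} $\alpha$, and the \emph{modes} $j$. For the root and the interactions we put $h_v=(Z^*)^\top\one_{I_v}\in\R^d$. For a mode $j$ we let $h_j$ be the $j$th unit vector and $\kappa_j=1$. The two scales of the construction are
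\begin{equation}\label{eq:scales}
D=4rM\e^{6\lambda T},\qquad \eta=c_0D^{-9},
\end{equation}
with an absolute constant $c_0\le1/64$ to be chosen in \S\ref{sec:majorant}. We note that $D\ge\max(2r,2T,M)$ and
\begin{equation}\label{eq:h}
\|h_v\|_1\le D,\qquad \sum_{\alpha}\kappa_\alpha h_\alpha\le D\one,\qquad\text{hence}\qquad\sum_{v\ne0}\kappa_v\,h_u\cdot h_v\le2D^2 .
\end{equation}

A \emph{correlation matrix} is a real positive semidefinite matrix with unit diagonal. For a forest $\mathfrak f$ with a number $s_e\in[0,1]$ on each edge, let $w^{\mathfrak f}_{uv}(s)$ be the minimum of $s_e$ along the path from $u$ to $v$. We set it equal to $1$ for $u=v$, and to $0$ if there is no path. This is a correlation matrix, since it is the average over $t\in[0,1]$ of the indicator that $u$ and $v$ are connected by edges with $s_e\ge t$.

\begin{definition}\label{def:data}
The random data are drawn as follows, independently of $z$ and $\psi$.
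\begin{enumerate}
\item Grow a tree from the root. Each vertex has $c$ children with probability $\frac34\,4^{-c}$, $c\in\N$. A child of $u$ gets the label $v\ne0$ with probability $\kappa_v\,h_u\cdot h_v/(2D^2)$, and no label with the remaining probability. If a child gets no label or a label repeats, the sample is \emph{void}. Otherwise we obtain a tree $\tree$ on a set $X\subset\V$, with $n$ edges and degrees $m_v$. We put $X^\circ=X\cap(\{0\}\cup\A)$.
\item Draw $s$ uniformly from $[0,1]^n$ and put $w=w^\tree(s)$.
\item Give each $\alpha\in X\cap\A$ a number $N_\alpha$ of \emph{kicks}, with $\Pr(N_\alpha=N)=2^{-N-1}$, at independent uniform times in $[0,2T]$. Number all these kicks by $l=1,2,\dots$ in the order of time. Give the root one kick, numbered $l=0$, at time $T$. Kick $l$ has a time $t_l$, a vertex $v_l$, and an independent mark $(\zeta_l,Y_l,\omega_l)$ of dimension $\#I_{v_l}$.
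\item For each mode $j\in X$ draw $\nu_j\in\N$ with probability $\pi(\nu)=4/((\nu+1)(\nu+2)(\nu+3))$ and put $\mathbf k_j=m_j+\nu_j$. Put $\mathbf k_j=0$ for $j\notin X$.
\end{enumerate}
\end{definition}

If $c_v$ denotes the number of children of $v$, a given tree has the probability
\begin{equation}\label{eq:ptree}
\Pr(\tree)=\big(\tfrac34\big)^{n+1}(8D^2)^{-n}\prod_{v\in X}c_v!\prod_{v\in X\setminus\{0\}}\kappa_v\prod_{uv\in\tree}h_u\cdot h_v .
\end{equation}
The branching process has mean offspring $1/3$, so on average the tree has at most $3/2$ vertices.

\subsection{Kicked trajectories}
Given $z$ and the random data, we solve a system of ordinary differential equations on $[0,2T]$ for $f_v\in\C^d$ and $\gamma_{uv},\Theta\in\C$, where $u,v\in X^\circ$. All unknowns start at zero. We abbreviate
\begin{equation}\label{eq:x}
x_u(t)=2\Re\sum_{v\in X^\circ}w_{uv}\,\bar Z_u(t)f_v(t).
\end{equation}
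Between kicks, $f_0$ and $\gamma_{0v}$ are constant, and
\begin{equation}\label{eq:ode}
\begin{gathered}
\dot f_\alpha=-\ii Z_\alpha^\top\nabla R_\alpha(t,x_\alpha),\qquad
\dot\gamma_{\alpha v}=-\ii\nabla R_\alpha(t,x_\alpha)\cdot\bar Z_\alpha f_v,\\
\dot\Theta=-\ii\sum_{\alpha\in X\cap\A}\big(R_\alpha(t,x_\alpha)-x_\alpha\cdot\nabla R_\alpha(t,x_\alpha)\big).
\end{gathered}
\end{equation}
A kick at the vertex $u$ with frequency $\zeta$ causes the jumps
\begin{equation}\label{eq:kick}
f_u\to f_u+Z_u^\top\zeta,\quad
\gamma_{uv}\to\gamma_{uv}+\zeta\cdot\bar Z_u\big(f_v+\tfrac12\delta_{uv}Z_u^\top\zeta\big),\quad
\Theta\to\Theta-\zeta\cdot x_u,
\end{equation}
where the right-hand sides are evaluated before the kick. The solution exists globally, because $\nabla R_\alpha$ is Lipschitz. We shall see in \eqref{eq:newton} that the equations for $f$ are Newton's equations in complex coordinates.

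\subsection{The weight}
In terms of the values at time $2T$, put
\[
L_{uv}=\gamma_{uv}+\gamma_{vu},\qquad L_{vj}=f_{v,j},\qquad L_{jj'}=0,\qquad \hat f_j=\sum_{v\in X^\circ}w_{jv}f_{v,j}
\]
for $u,v\in X^\circ$ and modes $j,j'\in X$. We collect the factors
\begin{align*}
W_{\rm obs}&=\omega_0\,b\big(x_0(T-)+Y_0\big),\\
W_{\rm kick}&=\prod_{\alpha\in X\cap\A}\frac{2(4T)^{N_\alpha}}{N_\alpha!}\ \prod_{l\ge1}\Big(-\ii\,\omega_l\,Q_{v_l}\big(t_l,x_{v_l}(t_l-),Y_l\big)\Big),\\
W_{\rm mode}&=\exp\Big(\Theta+\sum_{u,v\in X^\circ}w_{uv}\gamma_{uv}\Big)\prod_{\text{modes }j\in X}\frac{\sqrt{\mathbf k_j!}\;\hat f_j^{\,\nu_j}}{\nu_j!\,\pi(\nu_j)} .
\end{align*}

\begin{definition}\label{def:G}
The \emph{weight} at $z$ is
\[
G(z)=\frac{W}{\Pr(\tree)},\qquad W=W_{\rm obs}\,W_{\rm kick}\,W_{\rm mode}\prod_{uv\in\tree}L_{uv}.
\]
For a void sample we put $G=0$ and $\mathbf k=0$.
\end{definition}

Our main result is an Egorov theorem without remainder.

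\begin{theorem}\label{thm:main}
There are $\eps_0\in(0,1]$ and $C>0$, depending only on $r$, $M$, and $\rho$, with the following property. Let $d\ge1$, let $V$ and $a$ be admissible, let $T>0$, and suppose that
\begin{equation}\label{eq:time}
0<\eps\le\eps_0\,\e^{-360\lambda T}.
\end{equation}
Then, for every schedule and every $z\in\Rdd$,
\begin{equation}\label{eq:main}
U(T)^\dagger\op(a)U(T)\,g_z=a(\Phi_T(z))\,g_z+\E\big[G(z)\,T_z\varphi_{\mathbf k}\big]
\end{equation}
in $L^2(\R^d)$, and
\begin{equation}\label{eq:var}
\E\sup_{z\in\Rdd}|G(z)|^2\le C\eps\,\e^{108\lambda T}.
\end{equation}
\end{theorem}

By \eqref{eq:time}, the right-hand side of \eqref{eq:var} is at most $C\eps^{7/10}$. We choose $\eps_0$ so that \eqref{eq:time} implies
\begin{equation}\label{eq:small}
\frac{\sqrt\eps}{\eta}\le\rho\qquad\text{and}\qquad \beta:=\frac{2^rD^3\sqrt\eps}{\eta^3}\le C_r^{-1/2}.
\end{equation}
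This is possible because $D^3/\eta^3=c_0^{-3}D^{30}$. The first condition ensures that \eqref{eq:Rbounds} applies at the points $Y_l$ and that Lemma~\ref{lem:mark} applies to $Q_\alpha(t,x,\cdot)$ and $b(x+\cdot)$.

\section{The size of the weight}\label{sec:size}

In this section $\tree$ is any tree on a set $X\subset\V$ containing the root, $w$ is any correlation matrix on $X$, and the kicks and the numbers $\nu_j$ are arbitrary. All bounds are uniform in $z$. Let $\Xi_v$ be the sum of the $\xi_l$ over the kicks at $v$, and let $\Xi=\sum_v\Xi_v$.

\subsection{Classical estimates}

\begin{lemma}\label{lem:class}
There are numbers $\sigma_\alpha\ge0$ with $\sum_\alpha\sigma_\alpha\le\Xi$ such that, for all $t\in[0,2T]$,
\[
\|x_0\|_1\le D^3\eta\,\Xi,\qquad \kappa_\alpha\|x_\alpha\|_1\le D^4\eta\,\sigma_\alpha .
\]
Moreover, with $J_0=\eta\Xi_0$ and $J_\alpha=\eta\Xi_\alpha+D^6\eta\,\kappa_\alpha\sigma_\alpha$,
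\[
|f_v|\le J_vh_v,\qquad |\gamma_{uv}|\le J_uJ_v\,h_u\cdot h_v,\qquad u,v\in X^\circ.
\]
\end{lemma}

\begin{proof}
Put $y_v=2\Re(\bar Zf_v)\in\Rdd$, so that $x_u=\sum_vw_{uv}(y_v)_{I_u}$. By \eqref{eq:sympl} and \eqref{eq:ode}, between kicks
\begin{equation}\label{eq:newton}
\dot y_v=\begin{bmatrix}0&c_1\Id\\-c_2V''(q(t))&0\end{bmatrix}y_v-\begin{bmatrix}0\\ \nabla R_v(t,x_v)\end{bmatrix},
\end{equation}
where the gradient is extended by zero outside $I_v$ and $R_0=0$. Kick $l$ changes $y_{v_l}$ by at most $2\eta\xi_lZ^*h_{v_l}$. Let $y^+=\sum_v|y_v|$. Since $|w_{uv}|\le1$, we have $\|x_u\|_1\le\one_{I_u}\cdot y^+$. The first bound in \eqref{eq:Rbounds} and the definition of $B$ therefore give
\[
y^+(t)\le2\eta\sum_l\xi_lZ^*h_{v_l}+3\int_0^tBy^+(t')\,\d t'.
\]
Iterating this inequality yields $y^+(t)\le y^*:=2\eta\sum_l\xi_lPZ^*h_{v_l}$. The column sums of $2PZ^*$ are at most $16\e^{12\lambda T}\le D^2$, so $\|y^*\|_1\le D^3\eta\Xi$. We define $\sigma_\alpha=\kappa_\alpha\one_{I_\alpha}\cdot y^*/(D^4\eta)$. Then $\sum_\alpha\sigma_\alpha\le M\|y^*\|_1/(D^4\eta)\le\Xi$, and the bounds for $x_0$ and $x_\alpha$ hold.

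Next, $\int_0^{2T}\|\nabla R_\alpha(t,x_\alpha)\|_1\d t\le4Tr\,\kappa_\alpha D^4\eta\sigma_\alpha\le D^6\eta\kappa_\alpha\sigma_\alpha$. Hence $J_v$ bounds the sum of this integral and of the norms $\|\zeta_l\|_1$ of the kicks at $v$. Every row of $|Z_v|$ is at most $h_v$, so the last two bounds follow from \eqref{eq:ode} and \eqref{eq:kick}.
\end{proof}

With $\sigma_0=0$ we have in particular
\begin{equation}\label{eq:J}
J_v\le D^7\eta(\Xi_v+\sigma_v),\qquad \sum_{v\in X^\circ}\|f_v\|_1\le2D^8\eta\,\Xi\le\Xi/32 .
\end{equation}

\subsection{Correlated replicas}
The exponent in $W_{\rm mode}$ can be quadratic in $\Xi$. We control it by identifying it with part of the norm of a coherent state.

Take one copy of $L^2(\R^d)$ for each $u\in X$, with ladder operators $A^{(u)}$, and denote the product of the vacua again by $\Omega$. For a correlation matrix $\tilde w$ on $X$ we define
\[
A^v=\sum_{u\in X}\big(\sqrt{\tilde w}\,\big)_{vu}A^{(u)},\qquad \mathsf y^v(t)=Z_v(t)A^{v\dagger}+\bar Z_v(t)A^v,
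\]
the latter for $v\in X^\circ$. Then $[A^u_i,A_j^{v\dagger}]=\tilde w_{uv}\delta_{ij}$. The components of $\mathsf y^v$ are real linear combinations of positions and momenta, and functions of them are defined by Weyl quantization.

The coherent vector $\mathcal E(f)=\exp(\sum_{v\in X^\circ}f_v\cdot A^{v\dagger})\Omega$ satisfies
\begin{equation}\label{eq:coh}
A^u\mathcal E(f)=\sum_v\tilde w_{uv}f_v\,\mathcal E(f),\qquad \|\mathcal E(f)\|^2=\exp\Big(\sum_{u,v}\tilde w_{uv}\bar f_u\cdot f_v\Big).
\end{equation}
Let $f'$ arise from $f$ by adding $Z_u^\top\zeta$ to $f_u$. The Baker--Campbell--Hausdorff formula gives, for complex $\zeta$,
\begin{equation}\label{eq:bch}
\e^{\zeta\cdot\mathsf y^u}\mathcal E(f)=\exp\Big(\sum_v\tilde w_{uv}\,\zeta\cdot\bar Z_uf_v+\tfrac12\zeta\cdot\bar Z_uZ_u^\top\zeta\Big)\mathcal E(f').
\end{equation}
Define $\tilde x_u$ by \eqref{eq:x} with $\tilde w$ in place of $w$. Combining \eqref{eq:coh} and \eqref{eq:bch}, we find for real $x$
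\begin{equation}\label{eq:ratio}
\log\frac{\|\e^{\zeta\cdot(\mathsf y^u-x)}\mathcal E(f)\|}{\|\mathcal E(f)\|}=(\Re\zeta)\cdot(\tilde x_u-x)+\Re\big((\Re\zeta)\cdot\bar Z_uZ_u^\top\zeta\big).
\end{equation}
For a mark we have $\|\Re\zeta\|_1\le r\eta$, so the last term is at most $D^3\eta^2\xi\le\xi/32$.

Lemma~\ref{lem:mark} now extends to operators. For $F$ as in that lemma and real $x$,
\begin{equation}\label{eq:opmark}
F(\mathsf y^u-x)\,\mathcal E(f)=\E\big[\omega F(Y)\,\e^{\zeta\cdot(\mathsf y^u-x)}\mathcal E(f)\big].
\end{equation}
Indeed, the expectation converges in norm by \eqref{eq:ratio}. Pairing with a coherent state turns either side into the integral of the symbol against a Gaussian cross-Wigner function. Since $|\e^{\zeta\cdot y}|\le\e^{\eta\|y\|_1}$, Fubini's theorem applies, and Lemma~\ref{lem:mark} shows that the two integrals agree.

\begin{lemma}\label{lem:Psi}
Let $f,\gamma,\Theta,x$ be computed with the matrix $w$, let $\tilde w$ be any correlation matrix on $X$, and set
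\[
\Psi_{\tilde w}(t)=\exp\Big(\Theta(t)+\sum_{u,v\in X^\circ}\tilde w_{uv}\gamma_{uv}(t)\Big)\mathcal E(f(t)).
\]
Then $\Psi_{\tilde w}(0)=\Omega$. Between kicks,
\begin{equation}\label{eq:lin}
\ii\partial_t\Psi_{\tilde w}=\sum_{\alpha\in X\cap\A}\big(R_\alpha(t,x_\alpha)+\nabla R_\alpha(t,x_\alpha)\cdot(\mathsf y^\alpha-x_\alpha)\big)\Psi_{\tilde w},
\end{equation}
and kick $l$ applies the operator $\e^{\zeta_l\cdot(\mathsf y^{v_l}-x_{v_l})}$ to $\Psi_{\tilde w}$. Moreover,
\begin{equation}\label{eq:norm}
\|\Psi_{\tilde w}(t)\|\le\exp\Big(\frac{\Xi}{32}+\eta\sum_l\big\|(\tilde x_{v_l}-x_{v_l})(t_l-)\big\|_1\Big).
\end{equation}
In particular, $\|\Psi_w(t)\|\le\e^{\Xi/32}$.
\end{lemma}

\begin{proof}
In \eqref{eq:ode}, the derivative of $f$ produces the creation part of \eqref{eq:lin}. By \eqref{eq:coh}, the derivative of $\gamma$ produces the annihilation part. The derivative of $\Theta$ produces the scalar part. The statement on kicks is the comparison of \eqref{eq:kick} with \eqref{eq:bch}, using $\tilde w_{uu}=1$. The operator in \eqref{eq:lin} is symmetric, so the norm changes only at kicks, and \eqref{eq:ratio} gives \eqref{eq:norm}.
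\end{proof}

\subsection{The majorant}\label{sec:majorant}
We put
\[
\Gamma=\upsilon_0\,\e^{\xi_0/4}\prod_{l\ge1}\beta\,\upsilon_l^3\,\e^{\xi_l/4}.
\]
Given the tree and the vertices of the kicks, the marks are independent. So \eqref{eq:Cr} and \eqref{eq:small} imply
\begin{equation}\label{eq:Gamma}
\E\big[\Gamma^2\mid\tree\big]\le C_r .
\end{equation}

\begin{proposition}\label{prop:major}
There is an absolute constant $C_1$, independent of $c_0\le1/64$, such that
\[
|W|\le2^r\frac{\sqrt\eps}{\eta}\,(C_1D^7\eta)^n\,\Gamma\prod_{v\in X}m_v!\prod_{v\in X\setminus\{0\}}\kappa_v\prod_{uv\in\tree}h_u\cdot h_v .
\]
\end{proposition}

\begin{proof}
If an edge joins two modes, then $W=0$. We may thus assume that the degrees of the modes sum to at most $n$, and the degrees in $X^\circ$ to at least $n$. We repeatedly use $x^m\le m!\,\e^x$ for $x\ge0$, and $D^3\eta^2\le1/32$.

\emph{The observable.} By \eqref{eq:Rbounds} and Lemma~\ref{lem:class},
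\begin{equation}\label{eq:Wobs}
|W_{\rm obs}|\le2^r\sqrt\eps\,\big(D^3\eta\,\Xi+\upsilon_0/\eta\big)\le2^r\frac{\sqrt\eps}{\eta}\,\upsilon_0\,\e^{\Xi/32}.
\end{equation}

\emph{The kicks.} For a kick $l$ at $\alpha$ we have
\[
\kappa_\alpha(\|x_\alpha\|_1+\|Y_l\|_1)\le D^4\eta\sigma_\alpha+\frac{D\upsilon_l}\eta\le\frac{D\upsilon_l}{\eta}\Big(1+\frac{\sigma_\alpha}{32}\Big).
\]
With \eqref{eq:Rbounds} and $2T\le D$ this gives
\[
4T\,|\omega_lQ_\alpha|\le\frac{\kappa_\alpha}{D}\,\beta\,\upsilon_l^3\Big(1+\frac{\sigma_\alpha}{32}\Big).
\]
Now $\kappa_\alpha/D\le\min(1,\kappa_\alpha)$ and $(1+\sigma_\alpha/32)^{N_\alpha}\le N_\alpha!\,\e^{1+\sigma_\alpha/32}$. There are at most $n$ interactions in $X$, and therefore
\begin{equation}\label{eq:Wkick}
|W_{\rm kick}|\le(2\e)^n\,\e^{\Xi/32}\prod_{\alpha:\,N_\alpha\ge1}\kappa_\alpha\ \prod_{l\ge1}\beta\upsilon_l^3 .
\end{equation}

\emph{The edges.} With $J_j=1$ for modes, Lemma~\ref{lem:class} gives $|L_{uv}|\le2J_uJ_v\,h_u\cdot h_v$ for all edges. By \eqref{eq:J},
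\[
J_v^{m_v}\le(32D^7\eta)^{m_v}\,m_v!\;\e^{(\Xi_v+\sigma_v)/32},\qquad v\in X^\circ .
\]
If $N_\alpha=0$, then $J_\alpha=(\kappa_\alpha/D)\,D^7\eta\sigma_\alpha$ and $m_\alpha\ge1$, so this bound holds with an extra factor $\kappa_\alpha$. Since $32D^7\eta\le1$,
\begin{equation}\label{eq:Wedge}
\prod_{uv\in\tree}|L_{uv}|\le(64D^7\eta)^n\,\e^{\Xi/16}\prod_{v\in X^\circ}m_v!\prod_{\alpha:\,N_\alpha=0}\kappa_\alpha\prod_{uv\in\tree}h_u\cdot h_v .
\end{equation}

\emph{The modes.} For $x\ge0$ and $m'\in\N$, the Leibniz rule gives
\[
\sum_{\nu\ge0}\frac{(\nu+m')!}{\nu!^2}x^\nu=\frac{\d^{m'}}{\d x^{m'}}\big(x^{m'}\e^x\big)=\e^x\sum_{i=0}^{m'}\binom{m'}i\frac{m'!}{i!}x^i\le\e^x(m'+x)^{m'}.
\]
Take $x=|\hat f_j|^2$ and $m'=m_j+6$, and keep only the term $\nu=\nu_j$. Since $\sqrt{(\mathbf k_j+6)!}\ge\sqrt{\mathbf k_j!}/\pi(\nu_j)$ and $m_j\ge1$, we get
\[
\frac{\sqrt{\mathbf k_j!}\,|\hat f_j|^{\nu_j}}{\nu_j!\,\pi(\nu_j)}\le\e^{|\hat f_j|^2/2}\,(m'+|\hat f_j|)^{m'}\le C_2^{m_j}\,m_j!\;\e^{|\hat f_j|^2/2+|\hat f_j|}
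\]
with an absolute constant $C_2\ge1$. By \eqref{eq:J}, $\sum_j|\hat f_j|\le\Xi/32$. The Cauchy--Schwarz inequality for the form $w$, together with $w_{jj}=1$, gives $|\hat f_j|^2\le\sum_{u,v}w_{uv}\bar f_{u,j}f_{v,j}$. By \eqref{eq:coh} and Lemma~\ref{lem:Psi},
\[
\Big|\exp\Big(\Theta+\sum_{u,v}w_{uv}\gamma_{uv}\Big)\Big|\prod_j\e^{|\hat f_j|^2/2}\le\|\Psi_w(2T)\|\le\e^{\Xi/32}.
\]
Hence $|W_{\rm mode}|\le C_2^n\,\e^{\Xi/16}\prod_jm_j!$.

We multiply this bound with \eqref{eq:Wobs}, \eqref{eq:Wkick}, and \eqref{eq:Wedge}. The exponents add up to $3\Xi/16\le\Xi/4$, and the claim follows with $C_1=128\,\e\,C_2$.
\end{proof}

\begin{proof}[Proof of \eqref{eq:var}]
We have $m_v\le c_v+1$ and $\sum_vc_v=n$, so $\prod_vm_v!\le2^n\prod_vc_v!$. Dividing the bound of Proposition~\ref{prop:major} by \eqref{eq:ptree} gives
\[
|G(z)|\le2^{r+1}\frac{\sqrt\eps}\eta\,(22\,C_1D^9\eta)^n\,\Gamma .
\]
We now fix $c_0=1/(22C_1)$, so that the bracket equals one. By \eqref{eq:Gamma},
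\[
\E\sup_z|G(z)|^2\le4^{r+1}C_r\,c_0^{-2}D^{18}\eps,
\]
which is \eqref{eq:var}.
\end{proof}

\section{Exactness}\label{sec:exact}

We fix $z$ and $k\in\N^d$. Constants in this section may depend on all parameters, including $d$, since they serve only to justify limits.

\subsection{The interpolated dynamics}
Let $X\subset\V$, and let $w$ be a correlation matrix on $X$. On the tensor product of the replicas, with coordinates $y^{(u)}\in\R^d$, consider the Hamiltonian
\[
\sum_{u\in X}H_2^{(u)}(t)+\sum_{\alpha\in X\cap\A}R_\alpha\Big(t,\sum_{u\in X}(\sqrt w)_{\alpha u}\,y^{(u)}_{I_\alpha}\Big),\qquad 0\le t\le2T.
\]
Let $U_w(t,t')$ be its propagator in the interaction picture of the quadratic part. The quadratic evolution turns $(y,-\ii\nabla)$ into $Z(t)A^\dagger+\bar Z(t)A$, so $U_w$ is generated by $\sum_\alpha R_\alpha(t,\mathsf y^\alpha(t))$. This generator changes its sign under $t\mapsto2T-t$, and thus $U_w(2T,T)=U_w(T,0)^{-1}$. We define
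\begin{gather*}
F_X(w)=\big\langle\Omega_{k,w},\,U_w(2T,T)\,b(\mathsf y^0(T))\,U_w(T,0)\,\Omega\big\rangle,\\
\Omega_{k,w}=\prod_{\text{modes }j\in X}\frac{(A_j^{j\dagger})^{k_j}}{\sqrt{k_j!}}\,\Omega,
\end{gather*}
where the factor $b$ is omitted if $0\notin X$.

\begin{lemma}\label{lem:F}
The functions $F_X$ have the following properties.
\begin{enumerate}
\item $F_X$ is continuous, and it is a smooth function of the off-diagonal entries where $w$ is positive definite.
\item If all entries of $w$ equal one, then $F_\V(w)$ is the number \eqref{eq:reduction}.
\item If $w$ is block diagonal for a partition of $X$, then $F_X(w)$ is the product of the functions of the blocks.
\item If $0\notin X$, then $F_X(w)=\prod_{\text{\rm modes }j\in X}\delta_{k_j,0}$ for all $w$.
\end{enumerate}
\end{lemma}

\begin{proof}
Replace $\sqrt w$ by an arbitrary real matrix $O$. The potential is subquadratic, locally uniformly in $O$, so the propagators are locally uniformly continuous on Schwartz space. This is immediate on the intervals with $c_1=0$. The $O$-derivatives of the potential and of the symbol of the observable are polynomially bounded, together with all their derivatives. Repeated use of Duhamel's formula thus shows that the vectors in the definition of $F_X$ are smooth functions of $O$ with values in Schwartz space. This proves (1).

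In (2), all rows of $\sqrt w$ are the same unit vector. An orthogonal mixing of the replicas preserves $\Omega$ and the quadratic Hamiltonian, and a suitable one turns all $A^v$ into the ladder operator of a single replica. In (3), $\sqrt w$ is block diagonal and everything is a tensor product. In (4), the two propagators cancel.
\end{proof}

\subsection{Derivatives along a tree}
For a forest $\mathfrak f$ we write $\partial_{\mathfrak f}=\prod_{uv\in\mathfrak f}\partial/\partial w_{uv}$, where $w_{uv}=w_{vu}$ is one variable.

\begin{proposition}\label{prop:deriv}
Let $\tree$ be a tree on a set $X$ containing the root, and let $w$ be a positive definite correlation matrix on $X$. Then
\begin{equation}\label{eq:deriv}
\partial_\tree F_X(w)=\E\big[W\,\mathbf 1\{\mathbf k_j=k_j\text{ for all modes }j\in X\}\big],
\end{equation}
where the expectation refers to steps (3) and (4) of Definition~\ref{def:data}.
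\end{proposition}

\begin{proof}
We expand $F_X(\tilde w)$ for $\tilde w$ near $w$, while the trajectories are always computed with $w$. Define
\[
\Lambda_{\tilde w}(t)=\begin{cases}U_{\tilde w}(t,T)\,b(\mathsf y^0(T))\,U_{\tilde w}(T,2T)\,\Omega_{k,\tilde w},&t<T,\\ U_{\tilde w}(t,2T)\,\Omega_{k,\tilde w},&t>T.\end{cases}
\]
Then $F_X(\tilde w)=\langle\Lambda_{\tilde w}(0),\Psi_{\tilde w}(0)\rangle$. As in the proof of Lemma~\ref{lem:F}, each $\tilde w$-derivative of $\Lambda_{\tilde w}(t)$ is bounded in norm, uniformly in $t$ and in $\tilde w$ near $w$.

By \eqref{eq:lin}, between kicks
\[
-\frac{\d}{\d t}\langle\Lambda_{\tilde w},\Psi_{\tilde w}\rangle=\sum_{\alpha\in X\cap\A}\big\langle\Lambda_{\tilde w},-\ii\,Q_\alpha(t,x_\alpha,\mathsf y^\alpha-x_\alpha)\Psi_{\tilde w}\big\rangle .
\]
By \eqref{eq:opmark} and Lemma~\ref{lem:Psi}, the summand $\alpha$ is the expectation over a mark of $-\ii\omega Q_\alpha(t,x_\alpha,Y)$ times the same pairing just after a kick at $\alpha$. In the same way, \eqref{eq:opmark} for $F=b(x_0+\cdot)$ shows that the pairing at time $T-$ is the expectation of $W_{\rm obs}$ times the pairing just after the kick of the root.

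We integrate up to time $2T$ and apply the resulting identity again to the pairing after the kick, $N$ times in total. The sum over vertices and the integral over ordered times can be written as an expectation over step (3), with the weight $\prod_\alpha2(4T)^{N_\alpha}/N_\alpha!$ contained in $W_{\rm kick}$. With $N_*=\sum_\alpha N_\alpha$ the result is
\begin{equation}\label{eq:dyson}
\begin{aligned}
F_X(\tilde w)={}&\E\big[\mathbf 1\{N_*<N\}\,W_{\rm obs}W_{\rm kick}\,\langle\Omega_{k,\tilde w},\Psi_{\tilde w}(2T)\rangle\big]\\
&+\E\big[\mathbf 1\{N_*=N\}\,W_{\rm obs}'W_{\rm kick}\,\langle\Lambda_{\tilde w}(t_N),\Psi_{\tilde w}(t_N+)\rangle\big],
\end{aligned}
\end{equation}
where $W'_{\rm obs}=W_{\rm obs}$ if $t_N>T$, and $W'_{\rm obs}=1$ otherwise.

We have to justify the interchange of integrals and the differentiation of \eqref{eq:dyson}. By Lemma~\ref{lem:class}, $\|\tilde x_u-x_u\|_1\le C\|\tilde w-w\|\,\Xi$. If $N_*\le N$, then \eqref{eq:norm} gives $\|\Psi_{\tilde w}\|\le\e^{\Xi/16}$ on a neighborhood of $w$ that depends on $N$. A $\tilde w$-derivative of $\Psi_{\tilde w}$ brings down factors $\gamma_{uv}=O(\Xi^2)$ and creation operators with coefficients $O(\Xi)$. These act on a coherent vector with displacement $O(\Xi)$. So the derivatives of order at most $n$ have norm at most $C(1+\Xi)^{2n}\|\Psi_{\tilde w}\|$. Together with \eqref{eq:Wobs} and \eqref{eq:Wkick}, this bounds both integrands in \eqref{eq:dyson} and their derivatives of order at most $n$ by $C\,\Gamma$ on that neighborhood. The constant $C$ does not depend on $N$, and $\Gamma$ is integrable by \eqref{eq:Gamma}.

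We may therefore apply $\partial_\tree$ under the expectations, set $\tilde w=w$, and let $N\to\infty$. The second term is at most $C\,\E[\mathbf 1\{N_*=N\}\Gamma]$ and tends to zero. In the first term, $W_{\rm obs}W_{\rm kick}$ does not depend on $\tilde w$, and \eqref{eq:coh} gives
\[
\langle\Omega_{k,\tilde w},\Psi_{\tilde w}(2T)\rangle=\exp\Big(\Theta+\sum_{u,v\in X^\circ}\tilde w_{uv}\gamma_{uv}\Big)\prod_{\text{modes }j\in X}\frac{\big(\sum_{v\in X^\circ}\tilde w_{jv}f_{v,j}\big)^{k_j}}{\sqrt{k_j!}} .
\]
Each edge derivative produces the factor $L_{uv}$. The $m_j$ derivatives at a mode $j$ turn $\hat f_j^{k_j}/\sqrt{k_j!}$ into $\sqrt{k_j!}\,\hat f_j^{k_j-m_j}/(k_j-m_j)!$, or into zero if $k_j<m_j$. Since the event $\mathbf k_j=k_j$ has probability $\pi(k_j-m_j)$, we arrive at \eqref{eq:deriv}.
\end{proof}

\subsection{The forest formula}
We use the following identity \cite{BK87,AR95}. If $F$ is a smooth function of real variables $w_{uv}$, indexed by the unordered pairs of distinct elements of a finite set $\V$, then
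\begin{equation}\label{eq:bkar}
F(1,\dots,1)=\sum_{\mathfrak f}\int_{[0,1]^{\mathfrak f}}(\partial_{\mathfrak f}F)(w^{\mathfrak f}(s))\,\d s,
\end{equation}
where the sum runs over all forests on $\V$, including the one without edges.

\begin{proof}[Proof of \eqref{eq:main}]
For $0<\vartheta<1$ put $w_\vartheta=\vartheta w+(1-\vartheta)\Id$. By Lemma~\ref{lem:F}(1), the function $w\mapsto F_\V(w_\vartheta)$ is smooth near the compact set of correlation matrices. Formula \eqref{eq:bkar} involves only points of this set, so it applies after multiplication by a cutoff.

The matrix $w^{\mathfrak f}(s)_\vartheta$ is block diagonal for the components of $\mathfrak f$, and $\partial_{\mathfrak f}$ acts only within the blocks. By Lemma~\ref{lem:F}(3) and (4), the term of $\mathfrak f$ vanishes unless every component without the root is a single vertex and every mode with $k_j\ne0$ lies in the component of the root. Hence
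\[
F_\V\big((\one\one^\top)_\vartheta\big)=\sum_\tree\vartheta^n\int_{[0,1]^n}(\partial_\tree F_X)\big(w^\tree(s)_\vartheta\big)\,\d s .
\]
The finite sum runs over the trees whose vertex set $X$ contains the root and all modes with $k_j\ne0$.

We insert \eqref{eq:deriv} and let $\vartheta\to1$. The quantity $W$ depends continuously on $w$, and Proposition~\ref{prop:major} dominates it uniformly in $w$. That proposition also shows that $W=0$ whenever $\Pr(\tree)=0$. We obtain
\[
F_\V(\one\one^\top)=\E\big[G(z)\,\mathbf 1\{\mathbf k=k\}\big].
\]
The expectation in \eqref{eq:main} converges in norm by \eqref{eq:var}. By Lemma~\ref{lem:F}(2) and \eqref{eq:reduction}, both sides of \eqref{eq:main} have the same coefficients in the orthonormal basis $(T_z\varphi_k)_k$. This completes the proof of Theorem~\ref{thm:main}.
\end{proof}

\section{Quantum dynamics}\label{sec:dyn}

\subsection{Expectations and correlation functions}
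The law of $\mathbf k$ does not depend on $z$, and the supremum in \eqref{eq:var} is inside the expectation. This allows us to pass from Gaussian wave packets to arbitrary states.

\begin{corollary}\label{cor:exp}
In the setting of Theorem~\ref{thm:main}, let $\psi$ be a normalized Schwartz function. If $a$ is bounded on $\Rdd$, any normalized $\psi\in L^2(\R^d)$ is allowed. Draw the data of Definition~\ref{def:data}, and draw $(\phi,\chi)$ by \eqref{eq:window} with $k=\mathbf k$ and $k'=0$. Then draw $z\sim S_\psi^\phi$ and, independently, $z'\sim\Hu_\psi$. The random variable
\[
\mathcal X=a(\Phi_T(z'))+\Re\big(\chi\,G(z)\big)
\]
satisfies
\begin{align*}
\E\,\mathcal X&=\langle U(T)\psi,\op(a)U(T)\psi\rangle,\\
\operatorname{Var}\mathcal X&\le\operatorname{Var}a(\Phi_T(z'))+4C\eps\,\e^{108\lambda T}.
\end{align*}
In particular, $\operatorname{Var}\mathcal X\le\sup_{\Rdd}|a|^2+4C$ for all $d$ and all $\psi$.
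\end{corollary}

\begin{proof}
Write $\hat a(T)=U(T)^\dagger\op(a)U(T)$. This operator is symmetric on Schwartz space, and it is bounded for bounded $a$ by the Calder\'on--Vaillancourt theorem. The coherent state resolution of the identity gives
\[
\langle\psi,\hat a(T)\psi\rangle=(2\pi\eps)^{-d}\int_\Rdd\langle\psi,\hat a(T)g_z\rangle\langle g_z,\psi\rangle\,\d z .
\]
We insert \eqref{eq:main} and \eqref{eq:polar}. Fubini's theorem applies, because $\E\sup_z|G|<\infty$ and spectrograms have integral one. This yields \eqref{eq:intro} with $\widetilde G=\chi G$, and we may take real parts. The variance bound follows from $|\chi|\le2$ and \eqref{eq:var}.
\end{proof}

So the complete quantum correction adds only $O(\eps\,\e^{108\lambda T})$ to the variance of the classical Husimi method. By linearity, the result extends to mixed states when $a$ is bounded.

\begin{corollary}\label{cor:corr}
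Let $a$ and $a'$ be admissible with $|a|,|a'|\le1$ on $\Rdd$, and let $T$ and $T'$ satisfy \eqref{eq:time}. There are a random window $\phi$ and a random function $G_2$ such that
\[
\langle\psi,\hat a(T)\,\hat a'(T')\psi\rangle=\E\int_\Rdd G_2(z)\,S^\phi_\psi(z)\,\d z
\]
for all normalized $\psi\in L^2(\R^d)$, and $\E\sup_z|G_2(z)|^2\le16(1+C)^2$.
\end{corollary}

\begin{proof}
Let $(k,G_1)$ equal $(0,2\,a\circ\Phi_T)$ or $(\mathbf k,2G)$, each with probability $1/2$. Then $\hat a(T)g_z=\E[G_1(z)T_z\varphi_k]$ and $\E\sup|G_1|^2\le2(1+C)$. Let $(k',G_1')$ be an independent pair of this kind for $a'$ and $T'$. The correlation function equals $(2\pi\eps)^{-d}\int\langle\psi,\hat a(T)g_z\rangle\langle\hat a'(T')g_z,\psi\rangle\d z$. By \eqref{eq:polar} we can take $G_2=\chi\,G_1\overline{G_1'}$.
\end{proof}

\subsection{Discretization}
It remains to account for the differential equations. We count real arithmetic operations, evaluations of elementary functions, draws of uniform random numbers, and evaluations of $a$, $V_\alpha$, $\nabla V_\alpha$, and $V_\alpha''$ at points of the strip. For a normalized Schwartz function $\psi$ let
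\[
\mathcal M(\psi)=\|\nabla V(0)\|_2^2+\sum_{j=1}^d\big(\|x_j\psi\|^2+\|\eps\partial_j\psi\|^2\big).
\]

\begin{corollary}\label{cor:cost}
Let $V$ and $a$ be admissible with $|a|\le1$ on $\Rdd$, and let $\eps\le\eps_0\e^{-720\lambda T}$ and $0<\delta<1$. Let $\psi(t)$ solve the Schr\"odinger equation with a normalized Schwartz function $\psi$ as initial value. Then $\langle\psi(T),\op(a)\psi(T)\rangle$ can be computed with root mean square error $\delta$ from at most $C'\delta^{-2}$ samples of spectrograms of $\psi$. The expected number of further operations is polynomial in $d$, $\#\A$, $\mathcal M(\psi)$, $1/\eps$, and $1/\delta$. The constant $C'$ and the polynomial depend only on $r$, $M$, and $\rho$.
\end{corollary}

\begin{proof}
In this proof, $C'$ denotes various constants depending only on $r$, $M$, and $\rho$. Put $\hat p=-\ii\eps\nabla$, $H_0=\frac12\hat p\cdot\hat p$, and $\tau=T/m$. Let $\mathsf S=\e^{-\ii\tau H_0/\eps}\e^{-\ii\tau V/\eps}$. Then $\mathsf S^m$ is the propagator of a schedule of length $2T$ that alternates between $(0,1)$ and $(1,0)$. Corollary~\ref{cor:exp} provides an unbiased estimator of $\langle\mathsf S^m\psi,\op(a)\mathsf S^m\psi\rangle$ with variance at most $1+4C$.

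For this schedule all differential equations have explicit solutions. Where $c_2=0$, the functions $z$ and $Z$ are affine in $t$, and $f,\gamma,\Theta$ are constant between kicks. Where $c_1=0$, the functions $q$, $Z_\alpha$, and $R_\alpha$ are constant in $t$, and by \eqref{eq:newton} so is $x_\alpha$ between kicks. There $z,Z,f,\Theta$ are affine and $\gamma$ is quadratic. For $P$ we take a Taylor polynomial of $\e^{6TB}$ with entrywise error at most $1/d$ and add $1/d$ to every entry. The size of the tree and the number of kicks have bounded moments of every order, and $\E\nu_j=1$. So one sample has an expected cost polynomial in $d$, $\#\A$, $T$, and $m$.

To estimate the splitting error, we write
\begin{align*}
\|\psi(T)-\mathsf S^m\psi\|^2&=2\Re\langle\psi(T),\psi(T)-\mathsf S^m\psi\rangle\\
&=2\Re\sum_{i=0}^{m-1}\big\langle\psi((i+1)\tau),\big(\e^{-\ii\tau(H_0+V)/\eps}-\mathsf S\big)\mathsf S^i\psi\big\rangle .
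\end{align*}
Two applications of Duhamel's formula bound each summand by
\[
\tau^2\eps^{-2}\sup|\langle\psi_1,[H_0,V]\psi_2\rangle|.
\]
Here $\psi_1$ and $\psi_2$ arise from $\psi$ by evolutions under $\pm H_0$, $\pm V$, and $\pm(H_0+V)$ of total duration at most $3T$. We have $[H_0,V]=-\frac{\ii\eps}2(\hat p\cdot\nabla V+\nabla V\cdot\hat p)$ and $\|\nabla V(q)\|_2\le\|\nabla V(0)\|_2+\lambda\|q\|_2$. The Heisenberg equations and the Cauchy--Schwarz inequality give $|\frac{\d}{\d t}\mathcal M|\le C'\mathcal M$ along each of these evolutions, and also
\[
|\langle\psi_1,[H_0,V]\psi_2\rangle|\le C'\eps\,\mathcal M(\psi_1)^{1/2}\mathcal M(\psi_2)^{1/2}.
\]
Consequently,
\[
\|\psi(T)-\mathsf S^m\psi\|^2\le\frac{C'\e^{C'T}\mathcal M(\psi)}{\eps\,m}.
\]
Since $a$ depends on at most $r$ coordinates, $\|\op(a)\|\le C'$. Moreover, $\e^{C'T}$ is bounded by a power of $1/\eps$. Thus a polynomial number $m$ of steps makes the bias at most $\delta/2$, and averaging $C'\delta^{-2}$ samples finishes the proof.
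\end{proof}

\section{Examples}\label{sec:ex}

\subsection{Coupled torsional potentials}
The torsional potential of the experiments in \cite{KLO} has the interacting version
\[
V(q)=\sum_{j=1}^d(1-\cos q_j)+\sum_{i<j}\mathcal J_{ij}\big(1-\cos(q_i-q_j)\big),\qquad \mathcal J_{ij}=\mathcal J_{ji}.
\]
It is admissible with $r=2$, $\rho=1$, and $M$ independent of $d$, provided that $\sum_i|\mathcal J_{ij}|^{1/2}$ is bounded uniformly in $j$ and $d$. This includes bounded couplings on any graph of bounded degree. It also includes couplings on $\mathbb Z^m$ that decay like the distance to a power $-s$ with $s>2m$. Harmonic couplings with bounded absolute row sums may be added. Positions, momenta, and $\cos q_j$ are admissible observables. The Henon--Heiles potential is not subquadratic and is not covered.

\subsection{The inverted oscillator}
Let $d=1$, $V(q)=-q^2/2$, and $a(q,p)=q$. Then $\hat a(T)=\cosh(T)\,x+\sinh(T)\,\hat p$, and every representation of the form \eqref{eq:main} satisfies
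\[
\E|G(z)|^2\ge\big\|\big(\hat a(T)-a(\Phi_T(z))\big)g_z\big\|^2=\tfrac\eps2\cosh(2T).
\]
So the form of \eqref{eq:var} is optimal up to the constants. Within the admissible class, the weights in \eqref{eq:main} cannot stay bounded beyond times of order $\log(1/\eps)$.

\appendix
\section{Sampling the spectrograms}\label{app:sampling}

The initial state enters our estimators only through samples of $S^\phi_\psi$. For the windows \eqref{eq:window} with $k\ne k'$ we have
\[
S^\phi_\psi\le S_\psi^{\varphi_k}+S_\psi^{\varphi_{k'}}.
\]
One can therefore draw $z$ from $\frac12(S_\psi^{\varphi_k}+S_\psi^{\varphi_{k'}})$ and accept it with probability $S^\phi_\psi(z)/(S_\psi^{\varphi_k}(z)+S_\psi^{\varphi_{k'}}(z))$. The accepted point has the density $S_\psi^\phi$, and the acceptance rate is exactly $1/2$ in every dimension.

For a product state $\psi=\psi_1\otimes\dots\otimes\psi_d$,
\[
S_\psi^{\varphi_k}(z)=\prod_{j=1}^dS_{\psi_j}^{\varphi_{k_j}}(q_j,p_j).
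\]
A proposal then consists of $d$ independent samples in the plane, and the acceptance probability involves only the modes with $k_j\ne k_j'$. For a Gaussian wave packet, the planar factors can be sampled with the Gamma distribution as in \cite[Appendix~A]{KLO}. For a general entangled state the variance bounds remain valid, but the cost of producing the samples depends on how the state is given.

\end{document}
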